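# A sharp amplification law for primordial black holes from an exponential potential in nonminimal derivative inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a peaked nonminimal derivative coupling can amplify curvature perturbations on an exponential potential. For a peak of height $\omega$, we prove that the amplification is $\min(\omega,e^{3\pi/\mu})$ up to a bounded factor, where $\mu^2=3c-9/4$ and $c$ is an explicit combination of the parameters. For $c\le 3/4$ the second entry is absent. The proof uses the exact background and linear mode equations and is uniform in $\omega$. The law extends results known from numerical examples to the whole range $1/4\le c\le3/2$. It also shows that large amplification survives beyond $c=3/4$, where the mechanism was thought to fail. We then solve a two-width coupling in closed form. All logarithmic sensitivities of its peak are below 3 in the limit of large amplification, and it admits $n_s\simeq0.973$ and $r\simeq0.011$ with a peak at asteroid masses. The law also controls the black hole abundance and the height of the induced gravitational wave spectrum.

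## I. Introduction

Large curvature perturbations can collapse to primordial black holes (PBHs) when they re-enter the horizon [1]. PBHs of asteroid mass may make up all of the dark matter [2]. Producing them requires the power spectrum $\mathcal P_{\mathcal R}$ to grow by about $10^7$ between cosmic microwave background (CMB) scales and small scales.

One way to achieve this is a nonminimal derivative coupling (NMDC) of the inflaton to the Einstein tensor, which increases the friction [3]. Fu, Wu and Yu [4] produced PBHs by giving the coupling a narrow peak; see also [5]. Heydari and Karami [6] combined this peak with an exponential potential and coupling. They estimated from slow roll that the spectrum is multiplied by the peak height $\omega$, and they tuned four parameter sets numerically. Their tensor-to-scalar ratios, $0.036$ to $0.042$, now exceed the bound $r<0.034$ [7].

The closest analytic work is Ref. [8]. It derived the slopes of the spectrum on both sides of the peak, under a condition that reads $c\le3/4$ in our notation. It reported from numerical calculations that the spectrum cannot reach PBH amplitudes when this condition fails. Spectra for piecewise quadratic canonical potentials are also known [9]. We know of no result that controls the height of the peak across this threshold.

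Tuning is a related concern. In the models audited in [10], relative changes of $10^{-2}$ to $10^{-8}$ in a parameter alter the peak at order one; see also [11]. Ghoshal and Strumia [12] found mild sensitivities in an example with a kinetic pole. A recent automated search found a cusp potential that fits current data, but its tilt changes strongly when the PBH amplitude is recalibrated [13].

Here we prove a two-sided law for the peak that holds on both sides of the threshold. Section II reduces the background equations. Section III proves the law and presents the solvable coupling. Sections IV and V treat PBHs and induced gravitational waves (GWs), and Sec. VI concludes.

## II. Derivative coupling framework

With $M_P=1$, the action and potential are

$$S=\int d^4x\sqrt{-g}\Big[\tfrac12R-\tfrac12\big(g^{\mu\nu}-\theta(\phi)G^{\mu\nu}\big)\partial_\mu\phi\,\partial_\nu\phi-V\Big],\qquad V=\lambda e^{\gamma\phi},\tag{1}$$

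where $\gamma>0$ and $\theta\ge0$. A prime denotes $d/dN$, with $N=\ln a$. Put $X=\dot\phi^2/2H^2$ and $D=\theta\dot\phi^2/4$. The two Friedmann equations [6] are equivalent to

$$V=H^2(3-X-18D),\qquad [H(1-2D)]'=-H(X+6D).\tag{2}$$

The quadratic action is $\int dt\,d^3x\,a^3[Q\dot{\mathcal R}^2-F(\nabla\mathcal R)^2/a^2]$, and $c_s^2=F/Q$. Inserting (2) in the standard coefficients [3,6] gives

$$Q=\frac{(1-2D)[X(1-2D)+6D(1+6D)]}{(1-6D)^2},\qquad F=\frac{X(1-2D)+6D+4D^2}{1-6D}+\frac{24(1-2D)DD'}{(1-6D)^2}.\tag{3}$$

Let $\phi_c$ be a reference value, and define

$$s=\gamma(\phi-\phi_c),\quad j=\frac1{1+\theta V},\quad U=\frac{\gamma^2j}{2},\quad E=v^2=3\ln\frac{3H^2(1-2D)^2}{V}.\tag{4}$$

The function $U(s)$ is fixed by the Lagrangian and is the slow-roll value of $-\dot H/H^2$. The variable $E$ measures the actual kinetic energy, in the spirit of the Hamilton–Jacobi method [14].

The definitions give $2D(3-X-18D)=(1-j)X/j$. On the branch with small $D$, the implicit function theorem makes $X/j$ and $D$ analytic in $(E,j)$, with $X/j=E+O(E^2)$ and $6D=(1-j)E+O(E^2)$. Equation (2) then becomes, exactly,

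$$s'=-2A_1\sqrt U\,v,\qquad v'=3A_1\sqrt U-3A_2v.\tag{5}$$

Here $A_1=\sqrt{X/(jE)}$ and $A_2=(X+6D)/[E(1-2D)]$. Both are analytic and equal $1+O(E)$, uniformly for $0\le j\le1$. With $\Phi=A_2/A_1$, the background obeys a single equation,

$$E_{,s}=-3+3\Phi\sqrt{E/U}.\tag{6}$$

We follow the field from $s=L$ at time $N_i$, where $E=U$, to $s=-L$ at time $N_f$. On this interval we assume

$$0<U\le\bar U,\qquad |U_{,s}|\le2,\qquad \int|U_{,ss}|\,ds\le B,\tag{7}$$

with $\bar U$ sufficiently small. Kinks in $U$ are allowed as limits. Constants $C$ depend only on $\gamma$, $L$ and $B$, and $f_1\asymp f_2$ means $C^{-1}\le f_1/f_2\le C$. No constant depends on how small $U$ becomes, and ultra-slow roll is allowed.

Put $\xi=\sqrt U/v$ and $g=v'/v$. Equation (5) gives

$$g=3(A_1\xi-A_2),\qquad \xi'=-A_1U_{,s}-\xi g.\tag{8}$$

At $\xi=3/2$ we have $\xi'\le2-9/4+O(\bar U)<0$, and at $E=2\bar U$ we have $v'<0$. Therefore

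$$\tfrac49U\le E\le2\bar U,\qquad -3.1\le g\le1.6,\qquad |g'|\le C.\tag{9}$$

Integrating $E'=-3s'-6A_2E$ gives $\int E\,dN\le C$. Since $g\ge-3-CE$, it follows that

$$v(N_2)\ge C^{-1}e^{-3(N_2-N_1)}v(N_1)\quad\text{for }N_2\ge N_1.\tag{10}$$

Equation (2) also gives $H^2\asymp V_c\equiv V(\phi_c)$ and $\dot H/H^2=O(\bar U)$.

Finally, $E'=2gE$ and $j'=-4A_1\xi EU_{,s}/\gamma^2$. Hence, by (3), both $Q/E$ and $F/E$ equal $1+E\times$ a smooth function of $(E,j,\xi,U_{,s})$. The interval thus has no ghost or gradient instability. Moreover $\ln(Q/E)$ and $\ln(F/E)$ have total variation at most $C\int E\,dN+C\bar UB\le C$.

## III. Amplification of the curvature spectrum

### A. Height of the peak

Let $x=k/aH$ and $Z=a(QF)^{1/4}$. We consider modes with $x(N_i)\ge6$ and $x(N_f)\le x_*$, where $x_*$ is a small constant fixed below. They start in the adiabatic vacuum, and their spectrum is evaluated at $N_f$. Let $\mathcal P^{\rm peak}$ be its supremum.

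**Result 1.** *Under (7), $\mathcal P^{\rm peak}\asymp V_c/E_{\min}$. The spectrum is of this order over at least one decade in $k$.*

*Proof.* With $\Pi=a^3HQ\mathcal R'$, the mode equation is $\Pi'=-k^2aF\mathcal R/H$. Let $(\psi,-\varpi)$ be the real solution $(\mathcal R,\Pi)$ that equals $(0,-1)$ at $N_f$. The vacuum data are $\mathcal R=1/(2Z\sqrt k)$ and $\Pi=-ikZ^2\mathcal R$. Conservation of the Wronskian gives

$$\mathcal P_{\mathcal R}(k)=\frac{k^2}{8\pi^2}\,\mathcal N(N_i),\qquad \mathcal N=y^2+p^2,\quad y=kZ\psi,\quad p=-\varpi/Z.\tag{11}$$

*Inside the horizon.* Write $Z=ave^\eta$, so that $\int|\eta'|dN\le C$, and put $\Gamma=1+g+\eta'$. Then $y'=\Gamma y+c_sxp$ and $p'=-\Gamma p-c_sxy$. With $\vartheta=(1+g)/(c_sx)$,

$$(\mathcal N+2\vartheta yp)'=2\eta'(y^2-p^2)+2\vartheta'yp.$$

For $x\ge6$ we have $|\vartheta|\le1/2$ and $\int|\vartheta'|dN\le C$. So $\mathcal N$ changes by a bounded factor there. The same holds down to $x=x_*/10$, because $|\mathcal N'|\le2|\Gamma|\mathcal N$ and only a bounded number of e-folds elapse. With $\chi=a^3Hv\psi$, we obtain

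$$\mathcal P_{\mathcal R}(k)\asymp V_c\,(\chi^2+\varpi^2/v^2)\quad\text{at any time when } x_*/10\le x\le x_*.\tag{12}$$

*Outside the horizon.* The solution satisfies

$$\psi(N)=\int_N^{N_f}\frac{\varpi\,dN_1}{a^3HQ},\qquad \varpi(N)=1-\int_N^{N_f}\frac{k^2aF\psi}{H}\,dN_1.\tag{13}$$

Let $v_-$ be the minimum of $v$ on $[N,N_1]$. Use (10) and the variable $t=v(N)e^{-3(N_2-N)}$ to get

$$a^3v\big|_N\int_N^{N_1}\frac{dN_2}{a^3v^2}\le C\int_0^\infty\frac{dt}{\max(t,v_-)^2}=\frac{2C}{v_-}.\tag{14}$$

By (9), $v(N_1)/v_-\le e^{1.6(N_1-N)}$. Also $x(N_1)\asymp x(N)e^{-(N_1-N)}$.

Fix a time at which $x\le x_*$. Let $v_m$ and $\bar\chi$ be the minimum of $v$ and the maximum of $|\chi|$ from that time on. Substituting the second equation of (13) in the first and using (14) gives

$$\bar\chi\le\frac C{v_m}+Cx_*^2\,\bar\chi\int_0^\infty e^{-0.4t}dt.$$

For small $x_*$ this implies $\bar\chi\le C/v_m$. Equation (13) then gives

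$$|1-\varpi|\le Cx_*^2\,v/v_m.\tag{15}$$

These two bounds and (12) show that $\mathcal P_{\mathcal R}\le CV_c/E_{\min}$.

For the lower bound, let $N_m$ minimize $v$ on $[N_i+N_0,N_f]$. Choose the constant $N_0$ so that $x(N_m)\ge x_*/10$ implies $x(N_i)\ge6$. The interval is nonempty because $|s'|\le C\bar U$, and $v(N_m)^2\asymp E_{\min}$ because $g$ is bounded. For each mode with $x_*/10\le x(N_m)\le x_*$, Eq. (15) gives $\varpi(N_m)\ge1/2$ if $x_*$ is small enough. Equation (12) completes the proof. ∎

### B. The amplification law

The coupling of Ref. [6] is

$$\theta=\theta_0e^{\alpha\phi}\Bigg[1+\frac{\omega}{\sqrt{1+(\phi-\phi_c)^2/\sigma^2}}\Bigg].\tag{16}$$

Define $b=1+\alpha/\gamma$, assumed nonnegative, and

$$T_0=\theta_0e^{\alpha\phi_c}V_c,\qquad U_0=\frac{\gamma^2}{2T_0},\qquad c=\frac{\gamma}{2T_0\,\omega\sigma},\qquad s_0=\gamma\sigma=\frac{U_0}{c\,\omega}.\tag{17}$$

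With $\hat s=\sqrt{s^2+s_0^2}$, we have

$$\frac1U=\frac2{\gamma^2}+e^{bs}\Big(\frac1{U_0}+\frac1{c\hat s}\Big).\tag{18}$$

Without the peak, the slow-roll spectrum at $\phi_c$ would be $\mathcal P_0=V_c/(24\pi^2U_0)$, up to a relative correction $1/T_0$.

**Result 2.** *Fix $\gamma$, $b$ and $L$. For all sufficiently small $U_0$, all $\omega\ge4$ and all $1/4\le c\le3/2$,*

$$\frac{\mathcal P^{\rm peak}}{\mathcal P_0}\asymp\begin{cases}\omega,& c\le3/4,\\[2pt] \min\big(\omega,\;e^{3\pi/\mu}\big),& c>3/4,\end{cases}\qquad \mu^2=3c-\tfrac94.\tag{19}$$

*The constants are independent of $\omega$, $c$ and $U_0$.*

*Proof.* Write $U=U_1/(e^{bs}+2U_1/\gamma^2)$ with $U_1=U_0c\hat s/(U_0+c\hat s)$. The derivative $dU_1/d\hat s=c/(1+c\hat s/U_0)^2$ is monotonic in $\hat s$, and $d\hat s/ds$ increases between $-1$ and $1$. Hence $|U_{,s}|\le c+o(1)$ as $U_0\to0$, and $U_{,s}$ has bounded variation. So (7) holds, and by Result 1 it remains to estimate $E_{\min}$.

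For any shifted variable $\tilde s=s+{\rm const}>0$, put $\rho^2=E/\tilde s$ and $\ell=\ln(U_0/\tilde s)$. Equation (6) becomes

$$\frac{d\rho^2}{d\ell}=\rho^2+3-3\Phi\rho\sqrt{\tilde s/U}.\tag{20}$$

We compare the right side with

$$q(\rho)=\rho^2+3-\frac{3\rho}{\sqrt c}=(\rho-\rho_0)^2+\frac{\mu^2}{c},\qquad \rho_0=\frac3{2\sqrt c}.$$

For $3/4<c\le3/2$, the point $\rho_0$ lies in $[1.22,1.74]$. For fixed $0\le\rho_a\le1.1$ and $\rho_b\ge3$, direct integration gives

$$\int_{\rho_a}^{\rho_b}\frac{2\rho\,d\rho}{q(\rho)}=\frac{3\pi}\mu+O(1).\tag{21}$$

*Upper bound on $E_{\min}$.* Take $\tilde s=s+s_0$ and $s\ge0$. Then $\tilde s/U\ge1/c+\tilde s/U_0$. While $\ell\ge0$ and $\rho\le3$, we have $\Phi^2\ge1-C\tilde s$. For small $U_0$ the term $\tilde s/U_0$ outweighs this correction, so

$$d\rho^2/d\ell\le q(\rho).$$

Since $U\le U_0$ for $s\ge0$, Eq. (6) gives $\rho\le1.1$ at $\ell=0$.

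If $c\le3/4$, then $q(\sqrt3)\le0$. Thus $\rho\le\sqrt3$ until $s=0$, where $E\le3s_0$.

If $c>3/4$, Eq. (21) shows that $\rho\le3$ until either $s=0$ or $\ell=3\pi/\mu+O(1)$. Thus $E_{\min}\le CU_0\max(\omega^{-1},e^{-3\pi/\mu})$.

*Lower bound on $E_{\min}$.* Equations (9) and (18) give

$$E\ge C^{-1}\min(U_0,\hat s)\ge C^{-1}U_0/\omega.\tag{22}$$

This settles $c\le3/4$.

For $c>3/4$, take $\tilde s=s$. For $|s|\le U_0$, Eq. (18) gives $|s|/U\le1/c+C|s|/U_0$. So, while $\ell\ge0$ and $\rho\le10$,

$$d\rho^2/d\ell\ge q(\rho)-Ce^{-\ell}.$$

Define $I(\rho)=\int_0^\rho2t\,dt/q(t)$ and $\delta=\max(|\rho-\rho_0|,\mu)$, so that $q\asymp\delta^2$. If $\delta<1/4$, the interval $[\rho-\delta,\rho]$ contributes at least $C^{-1}/\delta$ to $I$. In all cases, therefore, $1/q\le C(1+I)^2$, and

$$dI/d\ell\ge1-Ce^{-\ell}(1+I)^2.$$

Choose a large constant $\ell_0$ with $C\int_{\ell_0}^\infty e^{-\ell}(1+\ell)^2d\ell\le1$. On any interval where $I\le\ell-\ell_0$, the difference $I-\ell$ falls by at most 1. Since $I\ge0$ at $\ell_0$, we have $I\ge\ell-\ell_0-1$ until $\rho$ reaches 10. By (21), there is a point $s_1$ with

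$$v(s_1)\ge10\sqrt{s_1},\qquad C^{-1}U_0e^{-3\pi/\mu}\le s_1\le U_0e^{-\ell_0}.$$

For $|s|\le s_1$, Eq. (6) gives $v_{,s}\le3\Phi/(2\sqrt U)\le2/\sqrt{|s|}$. So $v$ loses at most $8\sqrt{s_1}$ in crossing this interval, and $E\ge4s_1$ there. For $|s|\ge s_1$, the first inequality in (22) gives $E\ge s_1/C$. Together with the second, this proves (19). ∎

The exponential comes from slow passage through the bottleneck left when the two zeros of $q$ merge. The same scaling is familiar from the annihilation of renormalization group fixed points [15].

The first line of (19) does not require the shape (16). Suppose that $U$ obeys (7), that $U\ge U_c/C$ everywhere, and that $U\le U_c+cs$ for $s\ge0$, with a fixed $0<c<3/4$. Take $\tilde s=s+U_c/c$. For small $\bar U$, the right side of (20) is negative at $\rho=\sqrt3$. Hence $E_{\min}\asymp U_c$ and $\mathcal P^{\rm peak}\asymp V_c/U_c$. Every deformation of the coupling within this class therefore preserves the order of the peak, however high the peak is.

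Table I evaluates (17) for the parameters of Ref. [6]. Three of its four Cases lie above $c=3/4$. All have $3\pi/\mu\gg\ln\omega$ or $c<3/4$, and their published peaks are close to $\omega\mathcal P_0$, consistently with (19).

*Table I. The Cases of Ref. [6]. The last column uses the peak values reported there.*

| Case | $c$ | $3\pi/\mu$ | $\ln\omega$ | $\mathcal P^{\rm peak}/\omega\mathcal P_0$ |
|---|---|---|---|---|
| A | 0.754 | 91 | 17.5 | 1.07 |
| B | 0.765 | 44 | 17.5 | 1.02 |
| C | 0.760 | 53 | 17.8 | 0.97 |
| D | 0.740 | none | 17.9 | 1.07 |

One can see explicitly that the range beyond $3/4$ is not negligible. Let $\sigma\to0$ at fixed $c$, and set $A_1=A_2=1$, which is the leading order in $\bar U$. For $s>0$ we have $U\le\min(U_0,cs)$, so by (6) this profile bounds $E$ from above.

For this profile, $v''+3v'+3cv=0$ with $v(0)=\sqrt{U_0}$ and $v'(0)=0$. The field reaches $s=0$ when $v'=-3v$, that is, at $\mu N=\pi-\arcsin(\mu/c)$. At that time $v=\sqrt{U_0}\,e^{-3N/2}$. Hence

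$$E_{\min}\le U_0\exp\Big[-\frac3\mu\Big(\pi-\arcsin\frac\mu c\Big)\Big].\tag{23}$$

At $c=0.8$ the right side is $1.4\times10^{-9}\,U_0$.

### C. A solvable coupling with low sensitivity

Set $\phi_c=0$ by shifting the field, and take

$$\theta=\theta_0e^{\alpha\phi}\Big[1+\frac{\omega}{1+|\phi|/\sigma_i}\Big],\qquad c_i=\frac{\gamma}{2T_0\,\omega\sigma_i},\tag{24}$$

with $i=1$ for $\phi>0$ and $i=2$ for $\phi<0$. The symmetric form of this peak was used in G-inflation [16]. In this subsection we work at leading order in $\bar U$ and let $\omega\to\infty$ at fixed $c_1<3/4$ and $c_2<2$. Near the peak, $U\to U_c+c_i|s|$ with $U_c=U_0/\omega$.

Define $\nu_1^2=9/4-3c_1$ and $\nu_2^2=9/4+3c_2$. During the approach, Eq. (8) keeps $\xi\ge1/2$ and drives it to the stable root $(3+2\nu_1)/6$. Put $N=0$ at $s=0$. Matching $v$ and $v'$ there gives

$$v=\frac{6\sqrt{U_c}}{3+2\nu_1}\,e^{(\nu_1-3/2)N}\quad(N<0),\qquad v\to\frac{3(\nu_1+\nu_2)\sqrt{U_c}}{\nu_2(3+2\nu_1)}\,e^{(\nu_2-3/2)N}\quad(N\to\infty).$$

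The estimates in Result 1 control early and late times uniformly, so the limit can be taken in the mode equation. The function $Y=2\sqrt k\,av\mathcal R$ then obeys

$$Y_{,xx}+\Big[1-\frac{\nu_i^2-1/4}{x^2}\Big]Y=0.$$

We use the standard matching [9]. Let $\kappa$ be the value of $x$ at $N=0$. For $x>\kappa$ we have $Y=\sqrt{\pi x/2}\,H^{(1)}_{\nu_1}(x)$. For $x<\kappa$ the regular solution is $\varphi=x^{\nu_2+1/2}\Lambda$, with $\Lambda={}_0F_1(;\nu_2+1;-x^2/4)$.

As $x\to0$, $Y\to Wx^{1/2-\nu_2}/2\nu_2$, where $W=Y\varphi_{,x}-Y_{,x}\varphi$ is constant. With $\Xi=(\nu_2+\frac12)\Lambda+x\Lambda_{,x}$, this gives

$$\frac{\mathcal P_{\mathcal R}}{\omega\mathcal P_0}=\mathcal F(\kappa)=\Big[\frac{3+2\nu_1}{6(\nu_1+\nu_2)}\Big]^2\kappa^2\,\big|\Xi Y-x\Lambda Y_{,x}\big|^2_{x=\kappa}.\tag{25}$$

For $c_1=2/3$ and $c_2=4/3$, the indices are $\nu_1=1/2$ and $\nu_2=5/2$. The spectrum is then elementary:

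$$\mathcal F=\frac{100}{9\kappa^2}\big(J^2+J_{,\kappa}^2\big),\qquad J=\Big(\frac3{\kappa^2}-1\Big)\sin\kappa-\frac3\kappa\cos\kappa.\tag{26}$$

It rises as $\kappa^2$ and falls as $\kappa^{-2}$.

With $\tan\tau=J/J_{,\kappa}$, its logarithmic derivative is $(6\sin2\tau-2\kappa)/\kappa^2$. This is negative for $\kappa>3$. On $(0,3]$, $\tau$ increases, stays below $\pi/2$ and obeys $\tan\tau>\kappa/3$, so the derivative changes sign once. The unique maximum is $K=1.25$, at $\kappa_p=2.74$.

Now let $\Delta_i=\partial\ln K/\partial\ln c_i$, which we may evaluate at fixed $\kappa=\kappa_p$. At our parameters, $\partial\nu_1/\partial\ln c_1=-2$ and $\partial\nu_2/\partial\ln c_2=4/5$.

If $\varphi$ is continued to $x>\kappa$, then $|W|^2$ is the limit of $\varphi^2+\varphi_{,x}^2$ as $x\to\infty$. Differentiating with respect to $\nu_1$ at $1/2$ gives

$$\Delta_1=-2\Big[\frac13+\int_{\kappa_p}^\infty\frac{\sin2(x-\kappa_p+\tau)}{x^2}\,dx\Big].$$

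By the second mean value theorem, the integral is at most $\kappa_p^{-2}<0.134$ in modulus. Thus $-0.94<\Delta_1<-0.39$.

For the second index, the power series give $\Lambda=0.565$, $\Xi=1.00$, $\partial_{\nu_2}\Lambda=0.104$ and $\partial_{\nu_2}\Xi=1.00$ at the maximum. Therefore

$$\Delta_2=\frac45\Big[-\frac23+\partial_{\nu_2}\ln(\Xi^2+\kappa^2\Lambda^2)\Big]=0.15.$$

The peak is $\mathcal P^{\rm peak}=K\omega\theta_0\lambda^2/(12\pi^2\gamma^2)$, and $c_i=\gamma/(2\theta_0\lambda\omega\sigma_i)$. Table II follows, with $\Delta=\Delta_1+\Delta_2$.

*Table II. Logarithmic derivatives of the limiting peak height.*

| Parameter | $\lambda$ | $\gamma$ | $\theta_0,\ \omega$ | $\sigma_1$ | $\sigma_2$ | $\alpha$ |
|---|---|---|---|---|---|---|
| Derivative | $2-\Delta$ | $\Delta-2$ | $1-\Delta$ | $-\Delta_1$ | $-\Delta_2$ | $0$ |
| Bound on modulus | 2.8 | 2.8 | 1.8 | 0.94 | 0.16 | 0 |

Every sensitivity is below 3, and none grows with the amplification. Such numbers depend on the parametrization, but with $\lambda$ and $\theta_0$ as parameters they cannot all be made small. The exact rescaling $V\to tV$, $\theta\to\theta/t$ multiplies the spectrum by $t$. One of these two sensitivities is therefore always at least $1/2$.

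## IV. Formation of primordial black holes

We adopt the collapse prescription of Ref. [6]. It assumes Gaussian statistics, radiation domination after inflation and a threshold $\delta_c=0.4$:

$$\beta=\frac12\,{\rm erfc}\frac{\delta_c}{\sqrt2\,\sigma_\delta},\qquad \sigma_\delta^2(k)=\frac{16}{81}\int\frac{d\tilde k}{\tilde k}\Big(\frac{\tilde k}k\Big)^4e^{-\tilde k^2/k^2}\mathcal P_{\mathcal R}(\tilde k).\tag{27}$$

Here and in Sec. V we retain the modes considered in Sec. III. The kernel is positive and integrable, and Result 1 bounds the spectrum from below over a decade. Hence $\max_k\sigma_\delta^2\asymp\mathcal P^{\rm peak}$.

For the coupling (16), a large amplification $G$ is attainable precisely in the range

$$c\le\frac34+\frac{3\pi^2}{[\ln G+O(1)]^2}.\tag{28}$$

Inside this range, increasing $\omega$ at fixed $c$ reaches the required variance by continuity. Outside it, no value of $\omega$ suffices within the domain of Result 2. For $\ln G=17$, dropping the $O(1)$ term puts the edge near $c=0.85$.

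For a concrete example, take (24) with $c_1=2/3$, $c_2=4/3$, $b=20$ and $U_0=1/600$. Place the CMB pivot at $s_*=0.042$. There $\theta V\gg1$, and first-order slow roll gives

$$r=16U_*,\qquad n_s=1-2U_*\Big[1+b-\frac{U_0}{s_*(U_0+c_1s_*)}\Big],\qquad U_*=\frac{U_0e^{-bs_*}}{1+U_0/(c_1s_*)}.\tag{29}$$

This yields $U_*=6.8\times10^{-4}$, $n_s\simeq0.973$ and $r\simeq0.011$. These values agree with $n_s=0.9743\pm0.0034$ [17] and $r<0.034$ [7]. The tilt is within $2\sigma$ of the CMB-only value $0.9682\pm0.0032$ [7].

The CMB amplitude $2.1\times10^{-9}$ fixes $\lambda\simeq3.2\times10^{-10}$ and $\mathcal P_0\simeq8.2\times10^{-10}$. For $\omega=3\times10^7$, Eq. (26) gives $\mathcal P^{\rm peak}\simeq0.03$. This is the level at which Ref. [6] obtains PBH dark matter.

The position of the peak can be estimated by integrating $dN=-ds/2U$ down to $s=U_0/c_1$ and adding $\frac12\ln\omega+\ln\kappa_p$. This gives $\ln(k_p/k_*)\approx32$, uncertain by one or two e-folds. It corresponds to $k_p\sim3\times10^{12}\,{\rm Mpc}^{-1}$ and a mass of order $10^{-13}M_\odot$, within the asteroid window.

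A different collapse criterion changes the amplitude required. Here that change is absorbed by rescaling $\omega$ at fixed $c_i$ and $s_*$, which leaves (29) unchanged. The abundance itself remains exponentially sensitive to the amplitude, with $\partial\ln\beta/\partial\ln\sigma_\delta^2\simeq\delta_c^2/2\sigma_\delta^2\approx30$.

## V. Induced gravitational waves

For Gaussian perturbations in the radiation era, the induced spectrum is [18]

$$\Omega_{\rm GW}(k)=\int du_1\,du_2\;\mathcal T(u_1,u_2)\,\mathcal P_{\mathcal R}(ku_1)\,\mathcal P_{\mathcal R}(ku_2).$$

The kernel is nonnegative, has integral $0.822$, and is positive near $u_1=u_2=1$. Results 1 and 2 therefore give

$$\max_k\Omega_{\rm GW}\asymp\mathcal P_0^2\min\big(\omega^2,\,e^{6\pi/\mu}\big),\tag{30}$$

where the second entry is again absent for $c\le3/4$. The redshift factor used in [6] gives $\Omega_{\rm GW_0}h^2\le1.4\times10^{-5}(\mathcal P^{\rm peak})^2$. For our example this bound is about $10^{-8}$, and the peak lies at a few mHz, in the LISA band.

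Reference [8] found the ultraviolet GW slope $2(3-\sqrt{9+12c})$ and inferred from $c\le3/4$ that it exceeds about $-2.48$. Equation (28) moves this limit to about $-2.8$ for $\ln G=17$, again dropping the $O(1)$ term. For the spectrum (26), known asymptotic results [19] give $f^{-4}$ in the ultraviolet and $f^3\ln^2f$ in the infrared.

## VI. Conclusions

We have proved that the peaked derivative coupling of Refs. [4,6] amplifies the curvature spectrum on an exponential potential by $\min(\omega,e^{3\pi/\mu})$, up to a bounded factor. This establishes when the slow-roll estimate of [6] gives the correct order. It also replaces the cutoff at $c=3/4$ suggested in [8] by the wider range (28). Below the threshold the peak is robust under general deformations of the coupling. A solvable member of this class has sensitivities below 3 and fits current CMB data.

The results concern linear perturbations on the interval where (7) holds. We have not computed the constants in (19) or the required smallness of $U_0$, so Table I is a consistency check. Equations (23), (25), (26) and Table II hold in the limits stated there. Non-Gaussianity, quantum diffusion, radiative stability, the end of inflation and reheating are not treated.
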